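\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prg}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\prgref}[1]{{\bf\ref{#1}}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Leading Forms and the Faltings-W\"ustholz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}
The theorem of G.~Faltings and G.~W\"ustholz \cite{FW} extends the
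Schmidt Subspace Theorem to a projective variety $X$. In the form given
to it by R.~G.~Ferretti (\cite{Fe}, Theorem $1.5$), it concerns a system
of diophantine inequalities whose normalized degrees of contact with $X$
add up to more than one. It places the solutions of large height on an
effectively bounded number of proper subvarieties. We give a short proof
of this theorem which does not assume the Subspace Theorem, and proves
it along the way.

Two routes are known. The one of \cite{FW}, on which \cite{Fe} relies,
uses Faltings' Product Theorem and the semistability of filtered vector
spaces. The simpler one, due to J.-H.~Evertse and Ferretti (\cite{EF1},
\cite{EF2}), reduces the problem to the quantitative Subspace Theorem,
where nearly all the work then lies. In W.~M.~Schmidt's method the
successive minima single out a subspace $T$, and Roth's lemma is applied
only when $T$ is a hyperplane. One reaches that case by building a second
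approximation problem in an exterior power, with the help of Davenport's
lemma and Mahler's compound bodies or their variants (\cite{Sc},
\cite{ES}, \cite{EF3}; see \cite{BG}, \cite{GLR} for expositions).

We treat a subspace $T$ of any dimension directly. The new step is to
impose one more condition on the auxiliary polynomial, on its monomials
in the \emph{standard} coordinates (see \eqref{extra}). A leading form of
the polynomial then involves essentially two variables from each block,
and the original lemma of Roth applies to it. We need no Product Theorem,
semistability, Davenport's lemma or compound bodies, and no non-vanishing
lemma on grids. Wedge products serve only to estimate determinants and
the height of $T$. This argument takes up \S\S 2 and 3. In \S 4 we pass
to $X$ as Evertse and Ferretti do.

One clause of \cite{Fe}, Theorem $1.5$, has to be corrected. It bounds the
degrees of the exceptional subvarieties by $\deg(X)$, and \S 5 shows that
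this is false for a quadric cone. We prove an explicit bound of the kind
found in \cite{EF2} instead. The rest of the statement is proved in full,
with effective constants independent of the weights. The applications in
\cite{Fe} assert no more than bounded degree.

\section{Preliminaries}

\begin{prg}
Let $K\subseteq L$ be number fields and $\kappa=[L:\Qq]$. For a place $v$
of $L$ above $p\leq\infty$ we normalize $|\cdot|_v$ so that it restricts
to $|\cdot|_p^{[L_v:\Qq_p]/\kappa}$ on $\Qq$. The product formula then
holds. For a vector $\bx$ over $L$ let $|\bx|_v$ be $\max_i|x_i|_v$ if
$v$ is finite, and the euclidean norm raised to the power
$[L_v:\Rr]/\kappa$ if $v$ is infinite. The heights of a non-zero vector
and of a number are
$$
h(\bx)=\sum_v\log|\bx|_v,\qquad h(\xi)=\sum_v\log\max(1,|\xi|_v).
$$
If $l$ is a linear form and $l(\bx)\neq0$, the product formula gives
Liouville's inequality
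\begin{equation}\label{liouville}
\log|l(\bx)|_v\geq\log|\bx|_v-h(\bx)-h(l).
\end{equation}
For a polynomial $F$ over $\Zz$, we write $|F|$ for the largest absolute
value of a coefficient.
\end{prg}

\begin{prg}\label{weights}
Let $X\subseteq\Pp^N$ be a closed subvariety over $K$ of dimension
$d\geq1$, and let $h(X)$ be the height of its Chow form. Let
$R=\bigoplus R_m$ be the homogeneous coordinate ring of $X\otimes_KL$,
and $H(m)=\dim R_m$. Take a basis $l_0,\dots,l_N$ of the linear forms
over $L$, and real weights $r_0,\dots,r_N\geq0$. The monomial
$l_0^{\alpha_0}\cdots l_N^{\alpha_N}$ has weight $\sum\alpha_ir_i$. A
\emph{special basis} is a set of such monomials giving a basis of $R_m$,
and its weight is the sum of their weights. Let $w(m)$ be the least and
$w^+(m)$ the greatest weight of a special basis, and put
$$
E_\infty=\lim_{m\to\infty}\frac{w(m)}{mH(m)},\qquad
E^+_\infty=\lim_{m\to\infty}\frac{w^+(m)}{mH(m)}.
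$$
The first limit is the expected value used in \cite{Fe}: it is Mumford's
degree of contact \cite{Mu} divided by $(d+1)\deg(X)$. The second, whose
existence is part of \propref{pr:hilbert}, is the normalized Chow weight
of \cite{EF1}. Clearly $E_\infty\leq E^+_\infty$.
\end{prg}

\begin{prg}
Fix a finite set $\Sigma$ of places of $L$ which includes the infinite
ones. For each $v\in\Sigma$ take a basis $l_{v,0},\dots,l_{v,N}$ and
weights $r_{v,0},\dots,r_{v,N}\geq0$, with limits $E_{v,\infty}$ and
$E^+_{v,\infty}$.

\begin{thm}\label{th:main}
Let $0<\delta<1$. Suppose that $\sum_{v\in\Sigma}E_{v,\infty}=1+\delta$,
or only that $\sum_{v\in\Sigma}E^+_{v,\infty}\geq1+\delta$. Put
$$
m=\lceil4(d+1)(d+2)\deg(X)/\delta\rceil .
$$
Then the solutions $\bx\in X(K)$ of
\begin{equation}\label{system}
\log\frac{|l_{v,i}(\bx)|_v}{|\bx|_v}\leq-r_{v,i}h(\bx),\qquad
v\in\Sigma,\ i=0,\dots,N,
\end{equation}
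with $h(\bx)>c_1$ lie on at most $c_2$ hypersurfaces of degree $m$,
defined over $K$ and not containing $X$. The constants $c_1,c_2$ are
effectively computable in terms of $K$, $\Sigma$ (with its field $L$),
$\delta$, $N$, $\deg(X)$, $h(X)$ and the forms $l_{v,i}$.
\end{thm}

By B\'ezout's theorem, these solutions lie in at most $c_2m\deg(X)$ proper
subvarieties of $X$ of degree at most $m\deg(X)$. We have left out the
case $d=0$, where a large $c_1$ leaves no point.
\end{prg}

\begin{prg}\label{quoted}
Besides elementary facts on heights and Hilbert polynomials, we quote
three results.
\begin{enumerate}
\item \emph{Minkowski's second theorem} (see \cite{Sc}). The successive
minima of a symmetric convex body $B\subset\Rr^n$ with respect to a
lattice $\Lambda$ satisfy
$\mu_1\cdots\mu_n\operatorname{vol}(B)\leq2^n\operatorname{covol}(\Lambda)$.
\item \emph{Siegel's lemma} (see \cite{BG}, \S 2.9). A system of at most
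$M/2$ homogeneous linear equations in $M$ unknowns, with integer
coefficients bounded by $A\geq1$, has a non-zero integer solution bounded
by $MA$.
\item \emph{Chardin's bound} \cite{Ch}. For $m\geq1$ we have
$H(m)\leq\deg(X)\binom{m+d}{d}$.
\end{enumerate}
\end{prg}

\begin{prg}
We also use Roth's lemma \cite{Ro}. So that no part of the approximation
argument is left to a reference, we include its classical proof. Given
positive integers $d_1,\dots,d_s$ and $\xi\in L^s$, the \emph{index}
$\ind F$ of a polynomial $F(t_1,\dots,t_s)$ is the least value of
$\sum\nu_j/d_j$ over the monomials $t^\nu$ of $F(\xi+t)$. It is a
valuation.

\begin{prop}\label{pr:roth}
For $0<\theta\leq1$ put $\sigma(1,\theta)=\theta$ and
$\sigma(s,\theta)=\sigma(s-1,\theta^2/10)/5$. Let
$F\in\Zz[t_1,\dots,t_s]$ be non-zero, of degree at most $d_j$ in $t_j$.
Suppose that, with $\sigma=\sigma(s,\theta)$,
$$
d_{j+1}\leq\sigma d_j\quad(j<s),\qquad
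\log|F|+d_1\leq\sigma d_jh(\xi_j)\quad(j\leq s).
$$
Then $\ind F\leq\theta$.
\end{prop}

\begin{proof}
Let $s=1$. If $F$ vanishes to order $\nu$ at $\xi_1$, its Mahler measure
lies between $e^{\nu h(\xi_1)}$ and $(d_1+1)|F|$. Hence
$\nu\leq\theta d_1$.

Let $s>1$, so that $\sigma\leq\theta^2/50$ and $\sum d_j\leq2d_1$. Write
$F=\sum_{i=1}^p\phi_i(t_1,\dots,t_{s-1})\psi_i(t_s)$ over $\Qq$ with $p$
minimal. The $\phi_i$ are linearly independent, so are the $\psi_i$, and
$p\leq d_s+1$. Consider the span, over $\Qq(t_1,\dots,t_{s-1})$, of the
derivatives of order at most $u$ of the vector $(\phi_1,\dots,\phi_p)$.
It grows strictly with $u$ until it contains all derivatives. It then has
dimension $p$, because their values at $0$ span $\Qq^p$. So there are $p$
independent derivatives, of multi-orders $\nu_1,\dots,\nu_p$ with
$|\nu_i|<p$. The same holds for $(\psi_1,\dots,\psi_p)$, with orders
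$0,\dots,p-1$. Writing $\partial^{(\nu)}=\partial^\nu/\nu!$, we obtain
$$
W:=\det\big(\partial^{(\nu_i,u)}F\big)_{1\leq i\leq p,\ 0\leq u<p}
=U(t_1,\dots,t_{s-1})V(t_s)\neq0 .
$$
By Gauss' lemma we may take $U$ and $V$ over $\Zz$. They have degree at
most $pd_j$ in $t_j$, and
$|U||V|=|W|\leq p!\,(4^{\sum d_j}|F|)^p\leq(e^{4d_1}|F|)^p$. Thus
$\log|U|+pd_1$ and $\log|V|+pd_s$ are at most $5\sigma pd_jh(\xi_j)$ for
every $j$. By induction, applied with the degrees $pd_j$, both $U$ and
$V$ have index at most $p\theta^2/10$ with respect to the $d_j$. Hence
$\ind W\leq p\theta^2/5$.

Suppose that $\ind F>\theta$. Since $|\nu_i|\leq d_s\leq\sigma d_{s-1}$
and $d_s\geq p/2$, the entries in column $u$ have index at least
$\max(0,\theta-2u/p)-\sigma$. Summing over $u$ gives
$\ind W\geq p\theta^2/4-p\sigma>p\theta^2/5$, a contradiction.
\end{proof}
\end{prg}

\section{Successive Minima}

\begin{prg}
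We begin with the linear problem, stated for twisted heights as in
\cite{ES}. Let $n\geq2$ and $0<\varepsilon\leq1$. For $v\in\Sigma$ let
$\lambda_{v,1},\dots,\lambda_{v,n}$ be a basis of the linear forms on
$L^n$, and let $c_{v,i}$ be reals with
$$
|c_{v,i}|\leq1,\qquad c_{v,1}+\dots+c_{v,n}=0 .
$$
For $v\notin\Sigma$ put $\lambda_{v,i}=x_i$ and $c_{v,i}=0$. For $q\geq0$
and non-zero $\bx\in L^n$ define
$$
\|\bx\|_{v,q}=\max_i|\lambda_{v,i}(\bx)|_ve^{qc_{v,i}},\qquad
h_q(\bx)=\sum_v\log\|\bx\|_{v,q}.
$$

\begin{thm}\label{th:linear}
There are at most $c_4$ proper subspaces of $L^n$ such that, for every
$q\geq c_3$, one of them contains all $\bx$ with
$h_q(\bx)\leq-2\varepsilon q$. The constants $c_3,c_4$ are effectively
computable in terms of $L$, $\Sigma$, $n$, $\varepsilon$ and the forms
$\lambda_{v,i}$.
\end{thm}

In \S\S 2 and 3, the constants implied by $O(\cdot)$ and by the words
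``large $q$'' are effectively computable in terms of these same data. In
particular they do not depend on the $c_{v,i}$. We have
\begin{equation}\label{lipschitz}
h_0(\bx)=h(\bx)+O(1),\qquad|h_q(\bx)-h_{q'}(\bx)|\leq\#\Sigma\,|q-q'| .
\end{equation}
Define $h_q$ on $\bigwedge^kL^n$ in the same way, using the forms
$\lambda_{v,I}=\bigwedge_{i\in I}\lambda_{v,i}$ and the numbers
$c_{v,I}=\sum_{i\in I}c_{v,i}$, where $\#I=k$. Laplace expansion and the
product formula give
\begin{equation}\label{wedge}
h_q(\omega\wedge\omega')\leq h_q(\omega)+h_q(\omega')+O(1),\qquad
h_q=O(1)\ \text{ on }\textstyle\bigwedge^nL^n\setminus\{0\},
\end{equation}
whenever $\omega\wedge\omega'\neq0$.
\end{prg}

\begin{prg}
Call $q$ \emph{critical} if $h_q(\bx)\leq-\varepsilon q$ for some
$\bx\neq0$, and put $\gamma=\varepsilon/(2n)$. The next proposition is the
part of Schmidt's geometry of numbers that we keep (compare \cite{Sc} and
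\cite{BG}, \S 7.5).

\begin{prop}\label{pr:minima}
There is a set $\mathcal T$ of $O(1)$ proper subspaces of $L^n$ with the
following property. For every large critical $q$ there are a basis
$g_1,\dots,g_n$ of $L^n$ and an integer $1\leq k<n$ such that
$a_i=h_q(g_i)$ and $T(q)=\langle g_1,\dots,g_k\rangle$ satisfy:
\begin{enumerate}
\item $a_1\leq\dots\leq a_n$, \ $\sum a_i=O(1)$ and $a_i=O(q)$;
\item $a_{k+1}-a_k\geq\gamma q$, and $T(q)$ contains every $\bx$ with
$h_q(\bx)\leq-\varepsilon q$;
\item either $T(q)\in\mathcal T$, or
$h(g_1\wedge\dots\wedge g_k)\geq\gamma q/(2\#\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The conditions $\|\bx\|_{v,q}\leq1$ at the finite places define a
lattice in $L^n\otimes_\Qq\Rr\cong\Rr^{n\kappa}$, and those at the
infinite places define a symmetric convex body. Since $\sum_ic_{v,i}=0$,
the volume of the body is constant. So is the covolume of the lattice, up
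to the bounded factor that comes from rounding the radii $e^{-qc_{v,i}}$
to values of $|\cdot|_v$. By Minkowski's theorem
$\mu_1\cdots\mu_{n\kappa}=O(1)$. Among the vectors realizing the first
$(i-1)\kappa+1$ minima we can choose $g_i$ outside the $L$-span of
$g_1,\dots,g_{i-1}$. Then $a_i\leq\log\mu_{(i-1)\kappa+1}$, so
$\sum a_i\leq\kappa^{-1}\sum\log\mu_j\leq O(1)$. The lower bound for
$\sum a_i$ follows from \eqref{wedge}. By \eqref{lipschitz} every $a_i$
is at least $-O(q)$, and hence $a_i=O(q)$. Finally, reorder the $g_i$.

(2) A vector $\bx\notin\langle g_1,\dots,g_i\rangle$ can replace some
$g_u$ with $u>i$ in the basis. By \eqref{wedge} and (1) it satisfies
\begin{equation}\label{outside}
h_q(\bx)\geq a_{i+1}-O(1).
\end{equation}
Taking $i=0$ gives $a_1\leq-\varepsilon q+O(1)$, while $a_n\geq-O(1)$. So
for large $q$ the interval $[-3\varepsilon q/4,-\varepsilon q/4]$ lies
between $a_1$ and $a_n$, and the other $a_i$ cut it into fewer than $n$
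pieces. Hence there is a $k$ with $a_{k+1}-a_k\geq\gamma q$ and
$a_{k+1}\geq-3\varepsilon q/4$. Now apply \eqref{outside} with $i=k$.

(3) For each $k$, and each set of forms $\lambda_{v,I}$ ($v\in\Sigma$,
$\#I=k$) having a non-trivial common zero in $\bigwedge^kL^n$, fix one
such zero once and for all. Let $\mathcal T$ consist of the proper
subspaces whose Pl\"ucker vector is proportional to one of these $O(1)$
vectors. Put $\omega=g_1\wedge\dots\wedge g_k$, and let $\omega'$ be the
vector fixed for the set of forms that vanish at $\omega$. Then
$$
h_q(\omega')\leq q\sum_{v\in\Sigma}\ \max_{\lambda_{v,I}(\omega)\neq0}
c_{v,I}+O(1)\leq h_q(\omega)+\#\Sigma\,h(\omega)+O(1),
$$
the second inequality by \eqref{liouville}. If $T(q)\notin\mathcal T$,
then $\omega'$ has a non-zero coordinate on some $\bigwedge_{i\in I}g_i$
with $I\neq\{1,\dots,k\}$. Its wedge product with
$\bigwedge_{i\notin I}g_i$ is non-zero, so \eqref{wedge}, (1) and (2)
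give
$$
h_q(\omega')\geq\sum_{i\in I}a_i-O(1)\geq h_q(\omega)+\gamma q-O(1).
$$
Thus $\#\Sigma\,h(\omega)\geq\gamma q-O(1)$.
\end{proof}
\end{prg}

\begin{prg}
Call $q$ \emph{regular} if it is large and critical and
$T(q)\notin\mathcal T$. We now put the basis $g_i$ into echelon form. Let
$e_1,\dots,e_n$ be the standard basis of $L^n$, and put
$\gamma'=\gamma/(n^2\#\Sigma)$.

\begin{prop}\label{pr:echelon}
Let $q$ be regular. After renumbering the standard coordinates, there are
a basis $f_1,\dots,f_n$ of $L^n$ and a permutation $\pi$ with
$$
f_i\in e_i+\langle e_{i+1},\dots,e_n\rangle,\qquad
f_i\in\langle g_1,\dots,g_{\pi(i)}\rangle,\qquad
\pi(k)\leq k<\pi(k+1),
$$
such that the $(k+1)$-st coordinate $\xi$ of $f_k$ satisfies
$h(\xi)\geq\gamma'q$.
\end{prop}

\begin{proof}
Number the coordinates so that $T(q)$ has a basis
$e_i+\sum_{u>k}\xi_{iu}e_u$, $i\leq k$. Its Pl\"ucker coordinates are, up
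to sign, the minors of the matrix $(\xi_{iu})$. Hence
$h(g_1\wedge\dots\wedge g_k)\leq\sum h(\xi_{iu})+O(1)$. The sum has at
most $n^2/4$ terms, so one of them is at least $\gamma'q$. Renumbering
within $\{1,\dots,k\}$ and within its complement, we may assume that this
term is $h(\xi_{k,k+1})$.

For $u=1,\dots,n$ in turn, subtract from $g_u$ a combination of
$g_1,\dots,g_{u-1}$ so that its first non-zero coordinate falls in a
position $i$ not yet used. Scale this coordinate to $1$, call the result
$f_i$, and put $\pi(i)=u$. A non-zero vector of $T(q)$ has a non-zero
coordinate among the first $k$, so $\pi$ preserves $\{1,\dots,k\}$. In
particular $f_k\in T(q)$, which forces $f_k=e_k+\sum_{u>k}\xi_{ku}e_u$.
\end{proof}
\end{prg}

\section{Leading Forms}

\begin{prg}
The heart of the proof is the following statement.

\begin{prop}\label{pr:chain}
There are effectively computable $s$ and $\Omega$, depending on the same
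data as $c_3$ and $c_4$, such that no regular $q_1,\dots,q_s$ satisfy
$q_1\geq\Omega$ and $q_{j+1}\geq\Omega q_j$ for all $j<s$.
\end{prop}

\begin{proof}
Suppose that such $q_j$ exist, with $\Omega\geq s$. We choose $s$ and
$\Omega$ at the end, and the implied constants do not depend on them. Put
$D=q_s$ and $d_j=\lceil D/q_j\rceil$, so that
\begin{equation}\label{degrees}
D\leq d_jq_j\leq2D,\qquad d_{j+1}\leq2d_j/\Omega,\qquad
\sum d_j\leq2sD/\Omega\leq2D .
\end{equation}
Let $g_{j,i}$, $a_{j,i}$, $k_j$, $f_{j,i}$, $\pi_j$, $\xi_j$ be the
objects attached to $q_j$ in \S 2. Take $s$ variable vectors
$\bx_1,\dots,\bx_s$. We use three systems of coordinates on $\bx_j$. The
standard ones $x_{j,i}$ are numbered as in \propref{pr:echelon} for
$q_j$, and the other two are defined by
$$
\bx_j=\sum_iy_{j,i}f_{j,i}=\sum_iz_{j,i}g_{j,i}.
$$
We also use the following arrays, indexed by $(j,i)$:
$$
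{\bf c}_v=(q_jc_{v,i}),\qquad{\bf a}=(a_{j,i}),\qquad
{\bf b}=(b_{j,i})=(a_{j,\pi_j(i)}).
$$
Let ${\bf b}'$ be obtained from ${\bf b}$ by replacing $b_{j,k_j+1}$ with
$b_{j,k_j}$ for every $j$. This lowers the entry by at least
$\gamma q_j$, so $\sum_ib'_{j,i}\leq-\gamma q_j+O(1)$. In all these
arrays the entries of row $j$ are $O(q_j)$.

\smallskip
\emph{The auxiliary polynomial.} Let $M\leq n^{\sum d_j}$ be the number
of exponents $\alpha=(\alpha_{j,i})$ with $\sum_i\alpha_{j,i}=d_j$ for all
$j$, and choose one uniformly at random. Its rows are independent, and
$\alpha_{j,i}$ has mean $d_j/n$. So ${\bf c}_v\cdot\alpha$ has mean $0$,
and ${\bf b}'\cdot\alpha$ has mean at most $-\gamma sD/n+O(D)$. Each is a
sum of $s$ independent terms of size $O(D)$, and has variance $O(sD^2)$.
By Chebyshev's inequality there is a $C=O(1)$ such that each of the
$\#\Sigma+1$ inequalities
\begin{align}
{\bf c}_v\cdot\alpha&\geq-C\sqrt s\,D\qquad(v\in\Sigma),\label{usual}\\
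{\bf b}'\cdot\alpha&\leq-\gamma sD/n+C\sqrt s\,D\label{extra}
\end{align}
fails for at most $M/(2\kappa(\#\Sigma+1))$ exponents.

We look for a polynomial $P\in\Zz[x_{j,i}]$, homogeneous of degree $d_j$
in $\bx_j$, such that:
\begin{itemize}
\item for each $v\in\Sigma$, when $P$ is written in the variables
$\lambda_{v,i}(\bx_j)$, all its exponents satisfy \eqref{usual};
\item in the variables $x_{j,i}$, all its exponents satisfy \eqref{extra}.
\end{itemize}
Each excluded exponent gives a linear equation over $L$ for the $M$
coefficients of $P$. Its coefficients come from products of $\sum d_j$
linear forms out of a fixed finite list. Clearing denominators and
expanding in an integral basis of $L$, we get at most $M/2$ equations
over $\Zz$, with coefficients bounded by $e^{O(\sum d_j)}$. Siegel's
lemma provides such a $P\neq0$ with
\begin{equation}\label{height}
\log|P|=O\big(\textstyle\sum d_j\big)=O(sD/\Omega).
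\end{equation}

\smallskip
\emph{Every monomial in $y$ has large weight.} Write
$P=\sum p_\beta z^\beta$. For $v\in\Sigma$, compute $p_\beta$ from the
expression of $P$ in the $\lambda_{v,u}(\bx_j)$, whose coefficients have
$v$-adic absolute value at most $e^{O(D)}$. It is a sum of at most
$e^{O(D)}$ terms. Each term is the coefficient of some exponent $\alpha$
times a product of numbers $\lambda_{v,u}(g_{j,i})$, in whose $j$-th block
$u$ occurs $\alpha_{j,u}$ times and $i$ occurs $\beta_{j,i}$ times. Since
$|\lambda_{v,u}(g_{j,i})|_v\leq\|g_{j,i}\|_{v,q_j}e^{-q_jc_{v,u}}$,
condition \eqref{usual} gives
$$
\log|p_\beta|_v\leq\sum_{j,i}\beta_{j,i}\log\|g_{j,i}\|_{v,q_j}
+O(\sqrt s\,D).
$$
For $v\notin\Sigma$ this holds without the error term, because $P$ has
integer coefficients. By the product formula,
${\bf a}\cdot\beta\geq-O(\sqrt s\,D)$ whenever $p_\beta\neq0$.

By \propref{pr:echelon}, $z_{j,u}$ is a linear combination of those
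$y_{j,i}$ with $\pi_j(i)\geq u$, and for these $b_{j,i}\geq a_{j,u}$.
Substituting, we find that
\begin{equation}\label{lower}
{\bf b}\cdot\beta\geq-O(\sqrt s\,D)\quad\text{for every monomial }
y^\beta\text{ of }P.
\end{equation}

\smallskip
\emph{Some monomial in $y$ has small weight.} Give both $x_{j,i}$ and
$y_{j,i}$ a real degree $\rho_{j,i}$, where
$$
\rho_{j,1}<\dots<\rho_{j,k_j}=\rho_{j,k_j+1}<\dots<\rho_{j,n}
$$
and the $s(n-1)$ numbers $\rho_{j,i}$ with $i\neq k_j+1$ are linearly
independent over $\Qq$. Let $P_0(x)$ be the leading form of $P$, that is,
the sum of its terms of highest degree. Let $x^\alpha$ be one of its
monomials. By linear independence, all monomials of $P_0$ share the
exponents $\alpha_{j,i}$ for $i\neq k_j,k_j+1$, and the sums
$m_j=\alpha_{j,k_j}+\alpha_{j,k_j+1}$. Therefore
$$
P_0(x)=\prod_j\Big(x_{j,k_j}^{m_j}\prod_{i\neq k_j,k_j+1}
x_{j,i}^{\alpha_{j,i}}\Big)\cdot
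F\Big(\frac{x_{1,k_1+1}}{x_{1,k_1}},\dots,
\frac{x_{s,k_s+1}}{x_{s,k_s}}\Big).
$$
Here $F\in\Zz[t_1,\dots,t_s]$ is non-zero, has degree at most
$m_j\leq d_j$ in $t_j$, and satisfies $|F|\leq|P|$.

By \propref{pr:echelon}, $x_{j,i}$ equals $y_{j,i}$ plus a combination of
the $y_{j,u}$ with $u<i$. Up to terms of lower degree, this change of
variables is
$$
x_{j,k_j+1}=y_{j,k_j+1}+\xi_jy_{j,k_j},\qquad
x_{j,i}=y_{j,i}\quad(i\neq k_j+1).
$$
Hence the leading form of $P$ in the variables $y$ is
\begin{equation}\label{leading}
\prod_j\Big(y_{j,k_j}^{m_j}\prod_{i\neq k_j,k_j+1}
y_{j,i}^{\alpha_{j,i}}\Big)\cdot
F\Big(\xi_1+\frac{y_{1,k_1+1}}{y_{1,k_1}},\dots,
\xi_s+\frac{y_{s,k_s+1}}{y_{s,k_s}}\Big).
\end{equation}

We have $d_jh(\xi_j)\geq\gamma'D$. By \eqref{degrees} and \eqref{height}
we also have $d_{j+1}\leq2d_j/\Omega$ and $\log|F|+d_1=O(sD/\Omega)$. So
\propref{pr:roth} applies with $\theta=1$ as soon as $\Omega$ exceeds an
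effective bound $\Omega(s)\geq s$. It shows that $F(\xi+t)$ has a monomial
$t^\nu$ with $\sum\nu_j/d_j\leq1$. The corresponding monomial $y^\beta$
of \eqref{leading} occurs in $P$, and
$$
{\bf b}\cdot\beta={\bf b}'\cdot\alpha
+\sum_j\nu_j(b_{j,k_j+1}-b_{j,k_j})
\leq-\gamma sD/n+O(\sqrt s\,D).
$$
Here we used \eqref{extra} and $\sum\nu_jq_j\leq2D$.

Comparison with \eqref{lower} gives $\gamma s/n=O(\sqrt s)$, that is,
$s=O(1)$. We reach a contradiction by taking $s$ above this bound, and
then $\Omega>\Omega(s)$.
\end{proof}

\begin{remark}
The auxiliary polynomial subject to \eqref{usual} goes back to Schmidt
\cite{Sc} and, in this probabilistic form, to \cite{FW}. Weights which
vary from block to block occur in \cite{EF3}. When all $k_j=n-1$, passing
to $P_0$ is essentially the specialization by which Schmidt extends Roth's
lemma to hyperplanes. For smaller $k_j$ that specialization is not enough
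by itself, since the monomial in front of $F$ could account for all the
vanishing expressed by \eqref{lower}. Condition \eqref{extra} rules this
out, and in Siegel's lemma it costs no more than one further place.
\end{remark}
\end{prg}

\begin{prg}
\emph{Proof of \thmref{th:linear}.} Put $\eta=\varepsilon/\#\Sigma$. Let
$q$ be large and $h_q(\bx)\leq-2\varepsilon q$. If $q'$ is the largest
power of $1+\eta$ not exceeding $q$, then
$h_{q'}(\bx)\leq-\varepsilon q'$ by \eqref{lipschitz}. So $q'$ is critical
and $\bx\in T(q')$. Either $T(q')\in\mathcal T$, or $q'$ is regular, and
we may assume $q'\geq\Omega$. It remains to count the regular powers of
$1+\eta$ which are at least $\Omega$. Let $q_1$ be the least of them,
$q_2$ the least one with $q_2\geq\Omega q_1$, and so on. By
\propref{pr:chain} this stops in fewer than $s$ steps. The powers in
question lie in the intervals $[q_j,\Omega q_j)$, so there are at most
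$s(1+\log\Omega/\log(1+\eta))$ of them.\qed
\end{prg}

\section{Degree of Contact}

\begin{prg}
We return to the notation of \prgref{weights} and put $\Delta=\deg(X)$.
This section follows the method of \cite{EF1} and \cite{EF2}. The next
proposition is a variant of \cite{EF1}, Theorem $4.1$.

\begin{prop}\label{pr:hilbert}
The limit $E^+_\infty$ exists, and for $m\geq(d+2)\Delta$ we have
$$
\frac{w^+(m)}{mH(m)}\geq
\Big(1-\frac{(d+1)(d+2)\Delta}{m}\Big)E^+_\infty .
$$
\end{prop}

\begin{proof}
List the monomials $l^\alpha$ of each degree by decreasing weight,
breaking ties lexicographically. Discard those which are linear
combinations of earlier ones in $R$. In each degree the others form a
special basis of greatest weight. Let $B$ be the set of their exponents.
A multiple of a discarded monomial is discarded, so the discarded
monomials span an ideal. Let $u\geq\Delta$ exceed all exponents in a
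finite set of monomial generators of this ideal. Then $B$ is a finite
disjoint union of cones
$$
C(I,a)=\{\alpha:\ \alpha_i\geq u\text{ for }i\in I,\ \
\alpha_i=a_i\text{ for }i\notin I\},\qquad0\leq a_i<u .
$$
Since $H(m)\sim\Delta m^d/d!$, all these cones have $\#I\leq d+1$, and
exactly $\Delta$ of them have $\#I=d+1$. Let $S$ be the sum of
$r_I=\sum_{i\in I}r_i$ over these $\Delta$ cones. The monomials of degree
$m$ in the $d+1$ variables $l_i$, $i\in I$, have total weight
$\binom{m+d}{d+1}r_I$. Hence $w^+(m)=Sm^{d+1}/(d+1)!+O(m^d)$ as
$m\to\infty$, and $E^+_\infty=S/((d+1)\Delta)$.

If $C(I,a)$ is one of the $\Delta$ cones, then so is $C(I,a')$ whenever
$0\leq a'_i\leq a_i$ for all $i$. Therefore $\sum a_i<\Delta$. If we
replace $u$ by $\Delta$ in their definition, the $\Delta$ cones remain
disjoint and contained in $B$, and their vertices have degree less than
$p=(d+2)\Delta$. As the weights are non-negative,
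$w^+(m)\geq\binom{m-p+d}{d+1}S$. By Chardin's bound,
$mH(m)\leq(d+1)\Delta\binom{m+d}{d+1}$. The quotient of the two binomial
coefficients is $\prod_{i=0}^d(1-p/(m+i))\geq1-(d+1)p/m$.
\end{proof}
\end{prg}

\begin{prg}
\emph{Proof of \thmref{th:main}.} It is enough to find hypersurfaces
$G=0$ over $L$ with $G\neq0$ in $R_m$. Indeed, expand $G$ in a basis of
$L$ over $K$. Its $K$-rational zeros are zeros of every component, and
some component does not vanish on $X$.

Suppose that $r_{v,i}\geq2$ for some $l_{v,i}$ which is non-zero in $R$.
By \eqref{liouville}, all solutions with $h(\bx)>h(l_{v,i})$ satisfy
$l_{v,i}(\bx)^m=0$, and we are done. We may therefore assume that all
monomials which are non-zero in $R_m$ have weight in $[0,2m]$.

Put $n=H(m)\geq2$. Fix monomials $\varphi_1,\dots,\varphi_n$ in the
coordinates of $\Pp^N$ which form a basis of $R_m$. For $v\in\Sigma$ take
a special basis of greatest weight, and write its elements as
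$\lambda_{v,i}(\varphi_1,\dots,\varphi_n)$ with independent linear forms
$\lambda_{v,i}$. Let $w_{v,i}$ be their weights and $\bar w_v$ the mean of
these. By \propref{pr:hilbert} and the choice of $m$,
\begin{equation}\label{finitem}
\sum_{v\in\Sigma}\bar w_v\geq m(1-\delta/4)(1+\delta)\geq m(1+\delta/2).
\end{equation}
Put $c_{v,i}=(w_{v,i}-\bar w_v)/(2m)$. For a solution $\bx$ of
\eqref{system} put $\by=(\varphi_1(\bx),\dots,\varphi_n(\bx))\neq0$ and
$q=2mh(\bx)$. For $v\in\Sigma$, the inequalities \eqref{system} give
$\log|\lambda_{v,i}(\by)|_v\leq m\log|\bx|_v-w_{v,i}h(\bx)$, whence
$$
\log\|\by\|_{v,q}\leq m\log|\bx|_v-\bar w_vh(\bx).
$$
For $v\notin\Sigma$ we have $\log\|\by\|_{v,q}\leq m\log|\bx|_v$. Summing
over $v$ and using \eqref{finitem}, we get $h_q(\by)\leq-\delta q/4$. By
\thmref{th:linear} with $\varepsilon=\delta/8$, the vectors $\by$ with
$q\geq c_3$ lie in at most $c_4$ hyperplanes. Each hyperplane gives a
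non-zero $G\in R_m$, as required.

The constants $c_3,c_4$ depend on $X$ and on the weights only through $n$
and the forms $\lambda_{v,i}$. For given $X$ these forms range over a
computable finite list, since $R_m$ has finitely many special bases. By
Northcott's theorem, the Chow form of $X$ ranges over a computable finite
list once $K$, $N$, $\deg(X)$ and a bound for $h(X)$ are given. Taking
maxima over these lists gives $c_1$ and $c_2$.\qed

\begin{remark}
The value of $m$ was used only in \eqref{finitem}. For $X=\Pp^N$ that
inequality holds with $m=1$, and we recover the Schmidt Subspace Theorem
with an effective bound for the number of hyperplanes. We have not tried
to match the numerical bounds of \cite{ES} and \cite{EF3}, nor their
extension to points over $\overline\Qq$.
\end{remark}
\end{prg}

\section{The Quadric Cone}

\begin{prg}
We show that the bound $\deg(X)$ for the degrees of the exceptional
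subvarieties, stated in \cite{Fe}, Theorem $1.5$, cannot be kept. Let
$K=L=\Qq$ and $\Sigma=\{\infty,2\}$, and let $X\subset\Pp^3$ be the cone
$x_0x_2=x_1^2$. Define linear forms $u_{v,0},\dots,u_{v,3}$ by
$u_{2,i}=x_i$ and
$$
(u_{\infty,0},\dots,u_{\infty,3})=
(x_0,\ x_1-x_0,\ x_2-2x_1+x_0,\ x_3-3x_2+3x_1-x_0).
$$
Give $u_{v,i}$ the weight $ic$, where $c=5/16$. To list the weights in
decreasing order, put $l_{v,i}=u_{v,3-i}$ and $r_{v,i}=(3-i)c$.

\begin{prop}
We have $\sum_{v\in\Sigma}E_{v,\infty}=1+1/24$. For no $c_1$ are the
solutions of \eqref{system} with $h(\bx)>c_1$ contained in finitely many
proper subvarieties of $X$ of degree at most $\deg(X)=2$.
\end{prop}

\begin{proof}
At both places $X$ has the equation $u_0u_2=u_1^2$, which is homogeneous
for the weights. So $R_m$ is graded by weight, and all its special bases
have the same weight. The part of $R_m$ of degree $m-j$ in $u_3$ has
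dimension $2j+1$ and mean weight $(3m-2j)c$. Hence $H(m)=(m+1)^2$ and
$$
w(m)=c\sum_{j=0}^m(2j+1)(3m-2j)\sim\tfrac53cm^3 .
$$
Thus $E_{v,\infty}=5c/3=25/48$ at both places.

Let $A$ be a power of $2$, let $B=A+1$, and put
$\bx=(B^3,AB^2,A^2B,A^3)\in X(\Qq)$. We have
$u_{\infty,i}(\bx)=\pm B^{3-i}$ and $|u_{2,i}(\bx)|_2=A^{-i}$, so
$|u_{v,i}(\bx)|_v/|\bx|_v\leq A^{-i}$ at both places. Since
$h(\bx)=3\log A+O(1)$ and $3c<1$, the point $\bx$ solves \eqref{system}
for all large $A$. These points have unbounded height and lie on a twisted
cubic. A proper subvariety of $X$ containing infinitely many of them has
this cubic as a component, and so has degree at least $3$.
\end{proof}
\end{prg}

\end{document}
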